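\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\Kc}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Optimal Distributed Gradient Methods\\ With and Without Global Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ nodes that minimize the average of their convex costs over a network with spectral gap $\gamma$. Each cost has an $L$-Lipschitz gradient, and the average has an $\ell$-Lipschitz gradient, where $\ell$ can be as small as $L/N$. Gradients need not be bounded. We analyze two methods. The first, Distributed Nesterov gradient with Tracking, knows $\ell$, $L$ and $\gamma$. From initial distance $R$, it reaches accuracy $\epsilon$ with $O(\sqrt{\ell R^2/\epsilon})$ gradient evaluations per node and $O(\sqrt{\ell R^2/(\gamma\epsilon)}\log(2L/\ell))$ communication rounds, plus an additive logarithmic term for the initial heterogeneity. We prove a lower bound that matches both terms. For strongly convex averages of convex costs, the analysis removes the logarithm of the condition number from the best known bound. The second method, Distributed Nesterov gradient with Elimination, knows nothing about the costs or the network. After a transient, its error at every node after $\Kc$ rounds is $O(\ell R^2\log^2(2L/\ell)/(\gamma\Kc^2))$, which is the same optimal rate. The best previous guarantee that we know without global knowledge is $O(1/\Kc)$.
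\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} distributed optimization, $N$ nodes hold private convex costs $f_i:\mathbb R^d\to\mathbb R$ and minimize $f=\frac1N\sum_i f_i$ by exchanging messages with their neighbors. A method is judged by the number $\Kc$ of communication rounds, by the number of gradient evaluations, and by what the nodes must know in advance.

Jakoveti\'c, Xavier, and Moura~\cite{JXM} brought Nesterov's acceleration to this problem, for costs with bounded and $L$-Lipschitz gradients. Their method D--NG needs no global knowledge and has rate $O(\log\Kc/\Kc)$. Their method D--NC needs $L$ and the spectral gap $\gamma$, and has rate $O(1/\Kc^{2-\xi})$ for any $\xi>0$.

Both results have since been improved. With global knowledge, accelerated gradient tracking~\cite{QuLi,LiLin} dispenses with bounded gradients. Reference~\cite{LiLin} attains $O(LR^2/(\gamma\Kc^2))$, which is optimal when the costs are described by $L$ alone~\cite{Sca19}. A centralized method, however, depends only on the smoothness constant $\ell$ of $f$. Reference~\cite{Ye} obtains bounds in terms of $\ell$, at the price of a logarithm of the condition number, and conjectures that this logarithm can be removed. The recent paper~\cite{YK} lists this gap as unresolved. Without global knowledge, the adaptive methods~\cite{KSG,CKS1,CKS2} also dispense with bounded gradients, but the rate proved for convex costs is $O(1/\Kc)$.

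\textbf{Setup}. We keep the assumptions of~\cite{JXM} for D--NC, except that gradients may be unbounded. We distinguish the local constant $L$ from the global constant $\ell\le L$. The choice $\ell=L$ is always valid, so no generality is lost. We write $R$ for the initial distance to a solution and $\zeta$ for the spread of the local gradients at the initial point.

\textbf{Contributions}. Our first method, Distributed Nesterov gradient with Tracking (D--NT), reaches accuracy $\epsilon$ with $O(\sqrt{\ell R^2/\epsilon})$ gradient evaluations per node and a number of rounds of order
\begin{equation}\label{eq:main}
\frac1{\sqrt\gamma}\left[\sqrt{\frac{\ell R^2}{\epsilon}}\,\log\frac{2L}{\ell}+\log\Big(1+\frac{\zeta}{\ell R}\Big)\right].
\end{equation}
Theorem~\ref{thm:lower} shows that both terms are necessary. Compared with~\cite{LiLin}, the factor $\sqrt{L/\ell}$ becomes $\log(2L/\ell)$ in the communications and disappears from the gradient count. If $f$ is $\sigma$-strongly convex, $\sqrt{\ell R^2/\epsilon}$ is replaced by $\sqrt{\ell/\sigma}\log(2\ell R^2/\epsilon)$. This gives the complexity conjectured in~\cite{Ye}, for convex $f_i$'s.

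Our second method, Distributed Nesterov gradient with Elimination (D--NE), is deterministic and has no parameters. The nodes have no identifiers and know none of $N,\gamma,L,\ell,R,\zeta$. For all $\Kc$ beyond an explicit transient, the error at every node is
\begin{equation}\label{eq:main2}
O\left(\frac{\ell R^2\log^2(2L/\ell)}{\gamma\,\Kc^2}\right).
\end{equation}
Thus the rate without global knowledge improves from $1/\Kc$ to $1/\Kc^2$, and its dependence on $\ell$, $L$ and $\gamma$ is the best possible even for a tuned method.

\textbf{Remark}. The recursion of D--NT is a variant of multi-consensus accelerated gradient tracking~\cite{QuLi,Ye,LiLin}; its tuning and analysis are what is new. Viewing the network average as an inexact Nesterov method comes from~\cite{JXM,DGN}, and absorbing tracking errors into Bregman divergences comes from~\cite{LiLin}. We add Lemma~\ref{lem:oracle}, which lets $\ell$ set the step-size and leaves $L$ to affect only the number of consensus steps. For strongly convex problems, the necessity of a factor $\log(L/\ell)$ is already known; see Subsection~\ref{sec:comp}.

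\textbf{Paper organization}. Section~\ref{sec:model} gives the model and Section~\ref{sec:algs} the algorithms. Section~\ref{sec:inexact} develops the inexact oracle estimates. Sections~\ref{sec:NT} and~\ref{sec:NE} analyze D--NT and D--NE. Section~\ref{sec:disc} compares with the literature and states the lower bound, which is proved in the Appendix. Section~\ref{sec:concl} concludes.

\textbf{Notation}. Bold letters stack one vector per node, $\bx=(x_1,\dots,x_N)$, and carry the normalized norm $\|\bx\|^2=\frac1N\sum_i\|x_i\|^2$. The average is $\bar x=\frac1N\sum_ix_i$, and the disagreement is $\widetilde\bx=(x_i-\bar x)_i$. Matrices of size $N\times N$ act on the node index, their norm is spectral, and $J=\frac1N\one\one^\top$. We put $\nabla F(\bx)=(\nabla f_i(x_i))_i$, and $\nabla F(x)=(\nabla f_i(x))_i$ for $x\in\mathbb R^d$. The $j$-th coordinate of $x$ is $x^{(j)}$. The letter $C$ and the symbols $O,\Omega$ denote universal constants, except in quoted results. Our $f$ is the objective of~\cite{JXM} divided by $N$.

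\section{Problem model}\label{sec:model}

\textbf{Network model}. The nodes form a connected undirected graph and work in synchronous rounds. In one round, each node sends at most $4d$ real numbers to its neighbors. Node $i$ knows the $i$-th row of a weight matrix $W$, where $W_{ij}=0$ for distinct non-adjacent nodes.

\begin{assumption}[Weight matrix]\label{as:W}
$W$ is symmetric and doubly stochastic, and $\|W-J\|\le1-\gamma$ for some $\gamma\in(0,1)$.
\end{assumption}

\textbf{Consensus operator}. We use Chebyshev acceleration, as in~\cite{Sca17}. Let $T_m$ be the Chebyshev polynomial of degree $m$. For $u>1$, put $\hat\mu=1-u^{-2}$ and $P_{u,m}=T_m(W/\hat\mu)/T_m(1/\hat\mu)$. The three-term recurrence applies $P_{u,m}$ in $m$ rounds. This matrix is symmetric and fixes $\one$, so it preserves averages for every $u$. Since $\operatorname{arccosh}(1/\hat\mu)=\operatorname{artanh}\sqrt{1-\hat\mu^2}\ge1/u$,
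\begin{equation}\label{eq:cheb}
\|P_{u,m}-J\|\le 1/T_m(1/\hat\mu)\le 2\exp(-m/u)\qquad\text{if }u\ge\gamma^{-1/2}.
\end{equation}

\textbf{Optimization model}. All nodes start from a common point $x_0$, for example zero.

\begin{assumption}[Costs]\label{as:f}
(a) $f$ has a minimizer $x^\star$, with value $f^\star$, and $\|x_0-x^\star\|\le R$ for some $R>0$.
(b) Each $f_i$ is convex, and $\nabla f_i$ is $L$-Lipschitz.
(c) $\nabla f$ is $\ell$-Lipschitz and $f$ is $\sigma$-strongly convex, where $0\le\sigma\le\ell\le L$ and $\ell>0$.
\end{assumption}

We define $\zeta^2=\frac1N\sum_i\|\nabla f_i(x_0)-\nabla f(x_0)\|^2$. Part (c) follows from (b) with $\sigma=0$ and $\ell=L$, but $\ell$ is often much smaller. For example, if each $f_i$ depends on a different coordinate, one can take $\ell=L/N$.

\section{The algorithms}\label{sec:algs}

\subsection{Algorithm D--NT}

The inputs are a step-size $\alpha>0$, a number $\nu\ge0$, a consensus operator $P$, and integers $n,K\ge1$. Put $A_0=0$, and define $a_k>0$ by
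\begin{equation}\label{eq:weights}
a_k^2=\alpha A_{k+1}(1+\nu A_k),\qquad A_{k+1}=A_k+a_k,\qquad\theta_k=a_k/A_{k+1}.
\end{equation}
These are the weights of the similar triangles form of Nesterov's method~\cite{GN}. Starting from $x_i(0)=z_i(0)=x_0$, the nodes compute, for $k=0,\dots,K-1$,
\begin{align}
\by(k)&=(1-\theta_k)\bx(k)+\theta_k\bz(k),\qquad \bg(k)=\nabla F(\by(k)),\label{eq:y}\\
\bs(k)&=\begin{cases}P^n\bg(0),&k=0,\\ P\big[\bs(k-1)+\bg(k)-\bg(k-1)\big],&k\ge1,\end{cases}\label{eq:s}\\
\bz'(k)&=\frac{(1+\nu A_k)\bz(k)+a_k\big(\nu\by(k)-\bs(k)\big)}{1+\nu A_{k+1}},\label{eq:z}\\
\bz(k+1)&=P\bz'(k),\qquad \bx(k+1)=P\big[(1-\theta_k)\bx(k)+\theta_k\bz'(k)\big].\label{eq:x}
\end{align}
The two products in~\eqref{eq:x} share their rounds. A run therefore costs $K$ gradients per node and $n+2K-1$ applications of $P$. We call the method \emph{tuned} if
\begin{equation}\label{eq:tuning}
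\alpha=\frac1{4\ell},\qquad\nu=\frac\sigma2,\qquad PJ=JP=J,\qquad\|P-J\|\le\rho:=\frac{\ell}{12L}.
\end{equation}
By~\eqref{eq:cheb}, we may take $P=P_{u,\tau}$ with $u=\gamma^{-1/2}$ and $\tau=\lceil\gamma^{-1/2}\log(24L/\ell)\rceil$. The number $\tau$ of consensus steps does not grow with $k$, as it does in D--NC.

\subsection{Algorithm D--NE}

D--NE keeps a list of candidate tunings and uses the fastest one that has not yet failed. Each short run of D--NT is tested. A run that passes serves as one step of an outer accelerated proximal method, in the manner of~\cite{Guler,MS}. A run that fails removes its candidate from the list. The nodes also use values of their own costs $f_i$.

\textbf{Epochs and candidates}. Time is divided into epochs $j=1,2,\dots$, each of which starts afresh. In epoch $j$, put $h=2^j$ and $q=j^2$. A candidate is a triple $(\alpha,u,m)$ with
\[
\alpha\in\{2^{-q},2^{-q+1},\dots,2^q\},\qquad u,m\in\{2,4,\dots,h\}.
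\]
There are $M=(2q+1)q$ candidates. A candidate determines $P=P_{u,m}$, $K=h/m$, and a \emph{score} $\lambda=A_K$, computed from~\eqref{eq:weights} with $\nu=0$.

\textbf{Agreement}. The following procedure takes one vector per node and a tolerance $\eta$. It uses max/min consensus to certify an average, as in~\cite{YS}. The nodes first apply $P^K$, which takes $h$ rounds. For another $h$ rounds, they propagate the coordinatewise maximum $v_{\max}$ and minimum $v_{\min}$ of the results. The procedure returns $v_{\max}$ if $\|v_{\max}-v_{\min}\|\le\eta$, and fails otherwise.

\textbf{One epoch}. Each node lists all candidates by decreasing score, with ties broken by a fixed rule, and sets $B=0$ and $X=Z=x_0$. It then executes the following block $2M$ times.
\begin{enumerate}
\item Take the first candidate in the list. Let $b>0$ solve $b^2=\lambda(B+b)$, and put
\[
B^+=B+b,\qquad Y=\frac{BX+bZ}{B^+},\qquad\eta=\frac{4^{-q}}{16MB^+}.
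\]
\item Run D--NT from $Y$ with the candidate's $\alpha,P,K$, and with $\nu=0$, $n=K$. Node $i$ accumulates the affine function
\[
\varphi_i(w)=\frac1\lambda\sum_{k<K}a_k\big[f_i(y_i(k))+g_i(k)^\top(w-y_i(k))\big],
\]
whose gradient we call $v_i$.
\item Run agreement on the vectors $(x_i(K),v_i)$, and call the result $(X^+,V)$.
\item Run agreement on the scalars $f_i(X^+)-\varphi_i(Y)$, and call the result $U$.
\item If both agreements succeeded and $U+\frac\lambda2\|V\|^2\le\eta$, \emph{accept}: replace $(B,X,Z)$ by $(B^+,X^+,Z-bV)$. Otherwise, delete the candidate.
\end{enumerate}
Steps 2, 3, and 4 are allotted $3h$, $2h$, and $2h$ rounds, so epoch $j$ lasts exactly $\mathcal T_j=14Mh$ rounds. A node's output is its $X$ at the end of the last completed epoch. It evaluates at most $\Kc$ gradients in $\Kc$ rounds.

In early epochs, $h$ may be smaller than the diameter, and the nodes may make different decisions. Each then follows its own schedule, reads missing data as zero, and idles if its list is empty. This has no effect on later epochs.

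\section{Intermediate results: The inexact oracle}\label{sec:inexact}

\subsection{An oracle with the global constant}

For stacked query points $\by$, define an affine model of $f$ and its gap by
\[
\widehat f_{\by}(x)=\frac1N\sum_i\big[f_i(y_i)+\nabla f_i(y_i)^\top(x-y_i)\big],\qquad\phi_{\by}=f-\widehat f_{\by}.
\]
Lemma~3 of~\cite{JXM} bounds this gap by $L\|x-\bar y\|^2+L\|\widetilde\by\|^2$. The first $L$ can be replaced by $\ell$ at no cost.

\begin{lemma}\label{lem:oracle}
Let Assumption~\ref{as:f} hold, and put $\delta=L\|\widetilde\by\|^2$. For all $x\in\mathbb R^d$,
\begin{gather}
\phi_{\by}(x)\ge\frac1{2L}\|\nabla F(x)-\nabla F(\by)\|^2,\label{eq:coco}\\
\frac\sigma4\|x-\bar y\|^2-\frac\delta2\le\phi_{\by}(x)\le\ell\|x-\bar y\|^2+\delta.\label{eq:oracle}
\end{gather}
\end{lemma}
\begin{IEEEproof}
A convex function with an $L$-Lipschitz gradient satisfies~\cite[Theorem~2.1.5]{Nes}
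\[
\frac1{2L}\|\nabla f_i(x)-\nabla f_i(y_i)\|^2\le f_i(x)-f_i(y_i)-\nabla f_i(y_i)^\top(x-y_i)\le\frac L2\|x-y_i\|^2.
\]
Averaging over $i$ gives~\eqref{eq:coco} and $\phi_{\by}(\bar y)\le\delta/2$. The function $\phi=\phi_{\by}$ is nonnegative, and it differs from $f$ by an affine function. Hence it is $\sigma$-strongly convex and has an $\ell$-Lipschitz gradient. Reflecting $x$ through $\bar y$, we get
\[
\phi(x)\le\phi(x)+\phi(2\bar y-x)\le2\phi(\bar y)+\ell\|x-\bar y\|^2.
\]
At the midpoint, $0\le2\phi\big(\frac{x+\bar y}2\big)\le\phi(x)+\phi(\bar y)-\frac\sigma4\|x-\bar y\|^2$. These two inequalities give~\eqref{eq:oracle}.
\end{IEEEproof}

\subsection{Progress of the network averages}

\begin{lemma}\label{lem:weights}
Let $\alpha\nu\le1/8$. Then $\theta_k$ is nonincreasing and, for $k\ge1$,
\[
A_{k+1}\le3A_k,\qquad A_k\ge\alpha\max\big\{(k+1)^2/4,\ (1+\sqrt{\alpha\nu})^{k-1}\big\}.
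\]
If $\nu=0$, then also $A_k\le\alpha k^2$.
\end{lemma}
\begin{IEEEproof}
We have $A_1=\alpha$, and~\eqref{eq:weights} gives $\theta_k^2+\alpha\nu\theta_k=\alpha\nu+\alpha/A_{k+1}$. The right side decreases with $k$, so $\theta_k$ does too. For $k\ge1$, we have $\alpha/A_{k+1}\le A_k/A_{k+1}=1-\theta_k$. Thus $\theta_k^2\le\frac98(1-\theta_k)$, which forces $\theta_k\le2/3$, that is, $A_{k+1}\le3A_k$. Next, $\sqrt{A_{k+1}}-\sqrt{A_k}$ lies between one half of and one times $a_k/\sqrt{A_{k+1}}=\sqrt{\alpha(1+\nu A_k)}$. This gives both quadratic bounds. The geometric bound follows from $a_k\ge\sqrt{\alpha\nu}A_k$.
\end{IEEEproof}

For a run of D--NT, write $\widehat f_k,\phi_k,\delta_k$ for the quantities of Lemma~\ref{lem:oracle} at $\by(k)$. Define
\[
\psi_K(w)=\frac12\|w-x_0\|^2+\sum_{k<K}a_k\Big[\widehat f_k(w)+\frac\nu2\|w-\bar y(k)\|^2\Big],\qquad\psi_K^\star=\min_w\psi_K(w),
\]
\[
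\Delta_k=\|\bg(k)-\bg(k-1)\|,\qquad Q_K=\sum_{k=1}^{K-1}A_k\Delta_k^2.
\]

\begin{lemma}[Progress]\label{lem:progress}
Under Assumption~\ref{as:f} and~\eqref{eq:tuning}, $\bar z(K)$ minimizes $\psi_K$, and
\[
\psi_K^\star-A_Kf(\bar x(K))\ge\frac{Q_K}{4L}-2\sum_{k<K}A_{k+1}\delta_k.
\]
\end{lemma}
\begin{IEEEproof}
Since $P$ preserves averages,~\eqref{eq:s} gives $\bar s(k)=\bar g(k)=\nabla\widehat f_k$. By induction and~\eqref{eq:z},
\[
\psi_k(w)=\psi_k^\star+\frac{1+\nu A_k}2\|w-\bar z(k)\|^2.
\]
From~\eqref{eq:y} and~\eqref{eq:x},
\[
A_{k+1}\bar x(k+1)=A_k\bar x(k)+a_k\bar z(k+1),\qquad \bar x(k+1)-\bar y(k)=\theta_k\big(\bar z(k+1)-\bar z(k)\big).
\]
Also $(1+\nu A_k)/(2\theta_k^2)=A_{k+1}/(2\alpha)=2\ell A_{k+1}$. Evaluate $\psi_{k+1}$ at $\bar z(k+1)$, drop the last $\nu$-term, and use that $\widehat f_k$ is affine:
\[
\psi_{k+1}^\star-\psi_k^\star\ge2\ell A_{k+1}\|\bar x(k+1)-\bar y(k)\|^2+A_{k+1}\widehat f_k(\bar x(k+1))-A_k\widehat f_k(\bar x(k)).
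\]
By~\eqref{eq:oracle}, the first term is at least $2A_{k+1}[\phi_k(\bar x(k+1))-\delta_k]$. Substitute $\widehat f_k=f-\phi_k$, and put $\Gamma_k=\psi_k^\star-A_kf(\bar x(k))$, so that $\Gamma_0=0$. Then
\[
\Gamma_{k+1}-\Gamma_k\ge A_{k+1}\phi_k(\bar x(k+1))+A_k\phi_k(\bar x(k))-2A_{k+1}\delta_k.
\]
Sum over $k<K$, and drop $A_K\phi_{K-1}(\bar x(K))\ge0$. For $1\le k<K$, the two gaps evaluated at $\bar x(k)$ have the same weight $A_k$, and~\eqref{eq:coco} gives
\[
\phi_{k-1}(\bar x(k))+\phi_k(\bar x(k))\ge\frac{\|\nabla F(\bar x(k))-\bg(k-1)\|^2+\|\nabla F(\bar x(k))-\bg(k)\|^2}{2L}\ge\frac{\Delta_k^2}{4L}.
\]
This proves the claim.
\end{IEEEproof}

\section{Algorithm D--NT: Convergence analysis}\label{sec:NT}

\subsection{Disagreement estimate}

Instead of bounding the disagreement at each iteration, we bound its weighted sum by $Q_K$. Put
\[
\omega_k=\|\widetilde\bx(k)\|+\theta_k\|\widetilde\bz(k)\|+\alpha\|\widetilde\bs(k)\|,\qquad S_K=\sum_{k<K}A_{k+1}\omega_k^2.
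\]

\begin{theorem}[Consensus with D--NT]\label{thm:cons}
Under~\eqref{eq:tuning}, $\|\widetilde\by(k)\|\le\omega_k$, $\|\widetilde\bx(k+1)\|\le\rho\,\omega_k$, and
\[
S_K\le2\alpha\omega_0^2+\frac{Q_K}{192L^2},\qquad\omega_0\le\alpha\|P-J\|^n\|\widetilde\bg(0)\|.
\]
\end{theorem}
\begin{IEEEproof}
Each application of $P$ multiplies the norm of a disagreement by at most $\|P-J\|\le\rho$. The bounds on $\widetilde\by(k)$ and $\omega_0$ follow at once.

By~\eqref{eq:y} and~\eqref{eq:z}, $\bz'(k)$ is a convex combination of $\bx(k)$ and $\bz(k)$, minus $b_k\bs(k)$. Here $b_k=a_k/(1+\nu A_{k+1})$, and $\theta_kb_k\le\alpha$ by~\eqref{eq:weights}. Hence
\[
\theta_k\|\widetilde\bz'(k)\|\le\theta_k\|\widetilde\bx(k)\|+\theta_k\|\widetilde\bz(k)\|+\alpha\|\widetilde\bs(k)\|.
\]
Using~\eqref{eq:x} and $\theta_{k+1}\le\theta_k\le1$, we find that $\|\widetilde\bx(k+1)\|$ and $\theta_{k+1}\|\widetilde\bz(k+1)\|$ are each at most $\rho\omega_k$. By~\eqref{eq:s}, $\alpha\|\widetilde\bs(k+1)\|\le\rho(\omega_k+\alpha\Delta_{k+1})$. Therefore
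\[
\omega_{k}\le3\rho\,\omega_{k-1}+\rho\alpha\Delta_{k},\qquad k\ge1.
\]
Square this inequality, multiply by $A_{k+1}\le3A_k$, and sum. As $A_1=\alpha$,
\[
S_K\le\alpha\omega_0^2+54\rho^2S_K+6\rho^2\alpha^2Q_K.
\]
Since $54\rho^2\le1/2$ and $\rho\alpha=1/(48L)$, the result follows.
\end{IEEEproof}

We have $\sum_{k<K}A_{k+1}\delta_k\le LS_K$, and Theorem~\ref{thm:cons} gives $Q_K/(4L)\ge4LS_K-8L\alpha\omega_0^2$. Lemma~\ref{lem:progress} thus yields the inequality on which both methods rest:
\begin{equation}\label{eq:master}
A_Kf(\bar x(K))+2LS_K\le\psi_K^\star+8L\alpha\omega_0^2.
\end{equation}

\subsection{Convergence rate and network scaling}

\begin{theorem}\label{thm:NT}
Consider D--NT under Assumption~\ref{as:f} and~\eqref{eq:tuning}. Let $R_n^2=R^2+\rho^{2n-2}\zeta^2/\ell^2$.

(a) For every $K\ge1$,
\[
\frac1N\sum_if(x_i(K))-f^\star\le\ell R_n^2\,\min\left\{\frac{8}{(K+1)^2},\ 2\Big(1+\sqrt{\frac{\sigma}{8\ell}}\Big)^{1-K}\right\}.
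\]

(b) After $\lceil\log N/(2\log(1/\rho))\rceil$ further applications of $P$ to $\bx(K)$, the error at every node is at most twice this bound.
\end{theorem}
\begin{IEEEproof}
\textbf{Step 1. The gap at the average.} The left inequality in~\eqref{eq:oracle} gives
\[
\psi_K^\star\le\psi_K(x^\star)\le\frac{R^2}2+A_Kf^\star+\frac12\sum_{k<K}a_k\delta_k\le\frac{R^2}2+A_Kf^\star+\frac{LS_K}2.
\]
Moreover, $8L\alpha\omega_0^2\le L\rho^{2n}\zeta^2/(8\ell^3)\le\rho^{2n-2}\zeta^2/(2\ell^2)$, because $L\rho^2\le\ell$. Theorem~\ref{thm:cons} gives $A_K\|\widetilde\bx(K)\|^2\le S_K$. Inserting these bounds in~\eqref{eq:master},
\begin{equation}\label{eq:avg}
f(\bar x(K))-f^\star+L\|\widetilde\bx(K)\|^2\le\frac{R_n^2}{2A_K}.
\end{equation}

\textbf{Step 2. The gap at the nodes.} Smoothness of $f$ gives $\frac1N\sum_if(x_i(K))\le f(\bar x(K))+\frac\ell2\|\widetilde\bx(K)\|^2$, since the linear terms cancel. Now (a) follows from~\eqref{eq:avg} and Lemma~\ref{lem:weights}.

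For (b), the further applications of $P$ bring every node to a point $x$ with $\|x-\bar x(K)\|\le\|\widetilde\bx(K)\|$. The reflection argument of Lemma~\ref{lem:oracle}, applied to $f-f^\star\ge0$, gives
\[
f(x)-f^\star\le2\big(f(\bar x(K))-f^\star\big)+\ell\|\widetilde\bx(K)\|^2\le R_n^2/A_K,
\]
as required.
\end{IEEEproof}

\begin{corollary}\label{cor:NT}
Let Assumptions~\ref{as:W} and~\ref{as:f} hold, and let $0<\epsilon\le\ell R^2$. Tuned D--NT reaches node-averaged error $\epsilon$ with $K$ gradients per node and $\Kc$ rounds, where
\[
K=O\left(\min\Big\{\sqrt{\frac{\ell R^2}\epsilon},\ \sqrt{\frac\ell\sigma}\log\frac{2\ell R^2}\epsilon\Big\}\right),\qquad
\Kc=O\left(\frac1{\sqrt\gamma}\Big[K\log\frac{2L}\ell+\log\Big(1+\frac\zeta{\ell R}\Big)\Big]\right).
\]
An additional $O(\gamma^{-1/2}\log N)$ rounds give error $\epsilon$ at every node.
\end{corollary}
\begin{IEEEproof}
Take $n=1+\lceil\log(1+\zeta/(\ell R))/\log(1/\rho)\rceil$, so that $R_n^2\le2R^2$. Apply Theorem~\ref{thm:NT} with target $\epsilon/2$. The run takes $(n+2K-1)\tau$ rounds, where $\tau=O(\gamma^{-1/2}\log(1/\rho))$ and $\log(1/\rho)=O(\log(2L/\ell))$.
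\end{IEEEproof}

If $\zeta$ and $R$ are unknown, the choice $n=K$ makes the $\zeta$-term in $R_n$ exponentially small in $K$.

\textbf{Time-varying networks}. The proofs remain valid if each application of $P$ uses a different matrix satisfying~\eqref{eq:tuning}. Suppose the weights $W(t)$ are doubly stochastic, not necessarily symmetric, with $\|W(t)-J\|\le1-\gamma$. Then $P$ can be a product of $\lceil\gamma^{-1}\log(12L/\ell)\rceil$ consecutive weight matrices, and Corollary~\ref{cor:NT} holds with $\gamma^{-1}$ in place of $\gamma^{-1/2}$.

\section{Algorithm D--NE: Convergence analysis}\label{sec:NE}

Throughout this section, Assumptions~\ref{as:W} and~\ref{as:f} hold. Put
\[
\Lambda=\log_2\big(8\max\{N,L,1/\ell,R,1/R,\zeta\}\big).
\]
Call an epoch \emph{late} if $q\ge\Lambda$ and $h\ge C_1q^2/\sqrt\gamma$. Here $C_1\ge16$ is a universal constant, fixed in Lemma~\ref{lem:survive}. It appears only in the analysis.

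\subsection{Agreement and acceptance}

Fix a late epoch. Let $\alpha_\star,u_\star,m_\star$ be the powers of two with
\[
\frac1{8\ell}<\alpha_\star\le\frac1{4\ell},\qquad\frac1{\sqrt\gamma}\le u_\star<\frac2{\sqrt\gamma},\qquad u_\star\log\frac{48L}\ell\le m_\star<2u_\star\log\frac{48L}\ell.
\]
Since $q\ge\Lambda$, we have $2^{-q}\le\alpha_\star\le2^q$ and $2\le u_\star\le m_\star\le8q/\sqrt\gamma\le h$. So this triple is a candidate, which we call the \emph{reference}. By~\eqref{eq:cheb}, its operator and its iteration count satisfy
\begin{equation}\label{eq:ref}
\|P_\star-J\|\le\frac\ell{24L}\le\frac12,\qquad K_\star=\frac h{m_\star}\ge\frac{C_1q}8.
\end{equation}
The constants $1/(4\alpha_\star)$, $2L$, and $0$ are valid choices for $\ell$, $L$, and $\sigma$ in Assumption~\ref{as:f}. For these choices, the reference is tuned in the sense of~\eqref{eq:tuning}.

\begin{lemma}[Agreement]\label{lem:agree}
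In a late epoch, all nodes get the same outcome from each agreement, and a returned value is within $\|v_{\max}-v_{\min}\|\le\eta$ of the average of the inputs. For the reference candidate and inputs $\bv$,
\[
\|v_{\max}-v_{\min}\|\le\sqrt{2N}\,2^{-K_\star}\|\widetilde\bv\|.
\]
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:ref}, $\|P_\star^{K_\star}-J\|<1/N$, so all entries of $P_\star^{K_\star}$ are positive. This matrix is a polynomial of degree $h$ in $W$. Hence the diameter is at most $h$, and every node obtains the exact $v_{\max}$ and $v_{\min}$. By induction over the blocks, all nodes share the same list and the same $(B,X,Z)$.

Every candidate preserves averages, so the average of the inputs lies between $v_{\min}$ and $v_{\max}$ in each coordinate. Finally, for any stacked vector $\mathbf w$, summing over coordinates gives $\|w_{\max}-w_{\min}\|^2\le2\sum_i\|w_i-\bar w\|^2=2N\|\widetilde{\mathbf w}\|^2$. Apply this to $\mathbf w=P_\star^{K_\star}\bv$.
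\end{IEEEproof}

The next lemma shows that an accepted block is safe, whichever candidate produced it.

\begin{lemma}\label{lem:safe}
Throughout a late epoch, $\mathcal E:=B(f(X)-f^\star)+\frac12\|Z-x^\star\|^2\le R^2$.
\end{lemma}
\begin{IEEEproof}
Initially $\mathcal E\le R^2/2$, and only accepted blocks change $\mathcal E$. Consider such a block, and let $\bar\varphi=\frac1N\sum_i\varphi_i$. Convexity of the $f_i$'s gives $\bar\varphi\le f$, wherever the gradients were taken. By Lemma~\ref{lem:agree},
\[
\|V-\bar v\|\le\eta,\qquad f(X^+)-\bar\varphi(Y)\le U+\eta.
\]
Together with the test in step 5, this gives, for all $w$,
\[
f(w)\ge f(X^+)+\frac\lambda2\|V\|^2+V^\top(w-Y)-\eta\,(2+\|w-Y\|).
\]
Take $w=(BX+bx^\star)/B^+$, so that $w-Y=b(x^\star-Z)/B^+$. Multiply by $B^+$, and use convexity of $f$ and $\lambda B^+=b^2$:
\[
Bf(X)+bf^\star\ge B^+f(X^+)+\frac{b^2}2\|V\|^2+bV^\top(x^\star-Z)-B^+\eta\,(2+\|Z-x^\star\|).
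\]
The two terms containing $V$ equal $\frac12\|Z-bV-x^\star\|^2-\frac12\|Z-x^\star\|^2$. So $\mathcal E$ increases by at most $B^+\eta(2+\|Z-x^\star\|)$.

While $\mathcal E\le R^2$, we have $2+\|Z-x^\star\|\le2+\sqrt2R\le4^{q+1}R^2$, because $R\ge2^{-q}$. The increase is then at most $R^2/(4M)$. There are $2M$ blocks, so the claim follows by induction.
\end{IEEEproof}

\begin{lemma}\label{lem:survive}
If $C_1$ is large enough, the reference candidate is never deleted in a late epoch.
\end{lemma}
\begin{IEEEproof}
Consider a block that uses the reference, and write $K=K_\star$. Call a quantity \emph{moderate} if its norm is at most $2^{Cq}$, and \emph{negligible} if its norm is at most $2^{Cq-K}$. Here $C$ is universal and independent of $C_1$; it is enlarged finitely many times below.

\textbf{Step 1. The data of the block are moderate.} The numbers $N,L^{\pm1},\ell^{\pm1},R,\zeta,h,M$ are moderate. By Lemma~\ref{lem:weights}, every score lies in $[2^{-q},2^qh^2]$. The equation for $b$ gives
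\begin{equation}\label{eq:Bgrowth}
\sqrt\lambda/2\le\sqrt{B^+}-\sqrt B\le\sqrt\lambda .
\end{equation}
So $B^+$ and $1/\eta$ are moderate. Either $B=0$ and $Y=Z$, or $B\ge2^{-q}$. Lemma~\ref{lem:safe} gives $f(Z)-f^\star\le\ell R^2$ and, in the second case, $f(X)-f^\star\le2^qR^2$. By convexity, $f(Y)-f^\star$ is moderate.

Inequality~\eqref{eq:coco} with all $y_i=x^\star$ gives $\|\nabla F(Y)-\nabla F(x^\star)\|^2\le2L(f(Y)-f^\star)$. The stacked vector $\nabla F(x^\star)$ has average zero, so it equals its disagreement and has norm at most $\zeta+LR$. Hence $\nabla F(Y)$ is moderate.

\textbf{Step 2. The run is moderate.} Since $n=K$, Theorem~\ref{thm:cons} shows that $\epsilon_0:=16L\alpha_\star\omega_0^2$ is negligible. Inequality~\eqref{eq:master}, with $2L$ in place of $L$, gives
\begin{equation}\label{eq:run}
A_kf(\bar x(k))+4LS_k\le\psi_k^\star+\epsilon_0,\qquad1\le k\le K.
\end{equation}
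Also $\psi_k^\star+\frac12\|\bar z(k)-Y\|^2=\psi_k(Y)\le A_kf(Y)$. Therefore
\[
4LS_k+\tfrac12\|\bar z(k)-Y\|^2\le\lambda\,(f(Y)-f^\star)+\epsilon_0.
\]
So all $\bar z(k)-Y$ are moderate, and so are all $\omega_k\le\sqrt{S_K/\alpha_\star}$, $k<K$. The points $\bar x(k)$ and $\bar y(k)$ are convex combinations of $\bar z(0),\dots,\bar z(k)$. By Theorem~\ref{thm:cons}, all $y_i(k)-Y$ and $x_i(K)-Y$ are moderate. By smoothness, so are all $g_i(k)$ and $v_i$, and so are the numbers $f_i(Y)-\varphi_i(Y)$, which lie in $[0,\frac L2\max_k\|y_i(k)-Y\|^2]$.

\textbf{Step 3. The block is accepted.} By Lemma~\ref{lem:agree}, the first agreement has negligible spread $\|v_{\max}-v_{\min}\|$. So $X^+-\bar x(K)$ and $V-\bar v$ are negligible. Then $X^+-Y$ is moderate, and so are the inputs $f_i(X^+)-\varphi_i(Y)$ of the second agreement. That agreement has negligible spread as well, and $U-[f(X^+)-\bar\varphi(Y)]$ is negligible.

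Since $\psi_K=\frac12\|\cdot-Y\|^2+\lambda\bar\varphi$, we have $\psi_K^\star=\lambda\bar\varphi(Y)-\frac{\lambda^2}2\|\bar v\|^2$. Thus~\eqref{eq:run} implies
\[
f(\bar x(K))-\bar\varphi(Y)+\frac\lambda2\|\bar v\|^2\le\frac{\epsilon_0}\lambda.
\]
As $\nabla f(\bar x(K))$ and $\bar v$ are moderate, replacing $\bar x(K)$ and $\bar v$ by $X^+$ and $V$ changes the left side negligibly. Hence both spreads and $U+\frac\lambda2\|V\|^2$ are at most $2^{Cq-K}$, while $\eta\ge2^{-Cq}$. By~\eqref{eq:ref}, all three tests pass when $C_1\ge16C$.
\end{IEEEproof}

\subsection{Convergence rate and network scaling}

\begin{theorem}\label{thm:NE}
There is a universal constant $C$ with the following property. Under Assumptions~\ref{as:W} and~\ref{as:f}, for every
\[
\Kc\ge\Kc_0:=C\Big(\gamma^{-1/2}\log^8\frac2\gamma+\Lambda^2\,2^{\sqrt\Lambda}\Big),
\]
the output $X$ of D--NE after $\Kc$ rounds is the same at all nodes and satisfies
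\[
f(X)-f^\star\le C\,\frac{\ell R^2\log^2(2L/\ell)}{\gamma\,\Kc^2}.
\]
\end{theorem}
\begin{IEEEproof}
Consider a late epoch. By Lemma~\ref{lem:survive}, the reference stays in the list, so at most $M-1$ blocks are rejected and at least $M$ are accepted. Each uses a score at least that of the reference, which by Lemma~\ref{lem:weights} is at least $\alpha_\star K_\star^2/4\ge h^2/(32\ell m_\star^2)$. By~\eqref{eq:Bgrowth}, the final $B$ is at least $M^2h^2/(128\ell m_\star^2)$. Lemma~\ref{lem:safe} then gives
\begin{equation}\label{eq:epoch}
f(X)-f^\star\le\frac{128\,\ell R^2m_\star^2}{(Mh)^2},\qquad m_\star\le\frac4{\sqrt\gamma}\log\frac{48L}\ell.
\end{equation}
The epoch lengths satisfy $2\mathcal T_j\le\mathcal T_{j+1}\le32\mathcal T_j$ and $\mathcal T_j\le42j^42^j$. If $j$ is the last completed epoch, then $\Kc\le2\mathcal T_{j+1}\le64\mathcal T_j=896Mh$. So~\eqref{eq:epoch} is the desired bound, provided that epoch $j$ is late.

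Lateness means $j\ge\sqrt\Lambda$ and $2^j/j^4\ge C_1/\sqrt\gamma$. Both conditions are monotone in $j$ for $j\ge6$. The first holds from an epoch of length $O(\Lambda^22^{\sqrt\Lambda})$ onward. The second holds from an epoch with $j=O(\log(2/\gamma))$ and $2^j=O(j^4/\sqrt\gamma)$ onward, and that epoch has length $O(\gamma^{-1/2}\log^8(2/\gamma))$. Thus the last completed epoch is late when $\Kc\ge\Kc_0$.
\end{IEEEproof}

The transient $\Kc_0$ does not depend on the target accuracy. Its first term is $\gamma^{-1/2}$ up to logarithms. Its second term grows more slowly than any positive power of $\max\{N,L,1/\ell,R,1/R,\zeta\}$.

\section{Comparisons with the literature and discussion of the assumptions}\label{sec:disc}

\subsection{Comparisons and a matching lower bound}\label{sec:comp}

Table~\ref{tab} lists the rounds needed for accuracy $\epsilon$ when $\sigma=0$. It omits the dependence on $\zeta$ and lower-order terms in $N$. The entries for~\cite{JXM} also omit logarithmic and $\xi$-small factors, and require bounded gradients.

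\begin{table}[ht]
\centering
\caption{Communication rounds for convex costs}\label{tab}
\begin{tabular}{lll}
\toprule
Method&Global knowledge&Order of $\Kc$\\
\midrule
D--NG~\cite{JXM}&none&$\gamma^{-3}\epsilon^{-1}$\\
Adaptive methods~\cite{CKS1,CKS2}&none&$\epsilon^{-1}$ (dependence on $\epsilon$ only)\\
\textbf{D--NE}&none&$\sqrt{\ell R^2/(\gamma\epsilon)}\,\log(2L/\ell)+\Kc_0$\\
\midrule
D--NC~\cite{JXM}&$L,\gamma$&$\gamma^{-1}\epsilon^{-1/2}$\\
Accelerated tracking~\cite{LiLin}&$L,\gamma$&$\sqrt{LR^2/(\gamma\epsilon)}$\\
Mudag~\cite{Ye}, regularized by $\sigma=\epsilon/R^2$&$\ell,L,\gamma,R$&$\sqrt{\ell R^2/(\gamma\epsilon)}\,\log(LR^2/\epsilon)\log(\ell R^2/\epsilon)$\\
\textbf{D--NT}&$\ell,L,\gamma$&$\sqrt{\ell R^2/(\gamma\epsilon)}\,\log(2L/\ell)$\\
\midrule
Lower bound (Theorem~\ref{thm:lower})&any&$\sqrt{\ell R^2/(\gamma\epsilon)}\,\log(2L/\ell)$\\
\bottomrule
\end{tabular}
\end{table}

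\textbf{Tuned methods}. The leading term of D--NT matches~\cite{LiLin} when $L=\ell$, and is smaller by a factor of order $\sqrt N/\log N$ when $L=N\ell$. Earlier methods that depend on global constants~\cite{Ye,Rog} use a number of consensus steps per iteration that grows with the condition number or with the accuracy. The gain of D--NT over them is logarithmic.

For $\sigma>0$, reference~\cite{Ye} needs $O(\sqrt{\ell/(\sigma\gamma)}\,[\log(L/\ell)+\log(\ell/\sigma)]\log(1/\epsilon))$ rounds. Corollary~\ref{cor:NT} removes the term $\log(\ell/\sigma)$. According to~\cite{YK}, a 2026 note announced the lower bound $\Omega(\sqrt{\ell/(\sigma\gamma)}\log(L/\ell)\log(1/\epsilon))$ for static networks, using subdivided expanders; we know this note only through~\cite{YK}. Reference~\cite{YK} proves the analogue for time-varying networks, with $\gamma^{-1}$ in place of $\gamma^{-1/2}$. Our upper bounds have the same orders as these two lower bounds.

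\textbf{Methods without global knowledge}. D--NE improves the exponent of $\Kc$ in~\cite{JXM,CKS1,CKS2}. Those methods are simpler, and the adaptive ones have advantages that D--NE lacks. For instance,~\cite{CKS2} needs only locally Lipschitz gradients and no function values.

\textbf{Lower bound}. Let $x_0=0$. Say that a node \emph{knows} a coordinate once that coordinate has been nonzero in a gradient it computed, or was known to a neighbor before the latest round. A method is \emph{zero-respecting}~\cite{CDHS} if each node queries and outputs only vectors supported on coordinates that it knows. Local computation and message size are unrestricted. This class contains the span methods of~\cite{Sca17,Sca19}, as well as D--NG, D--NC, D--NT, and D--NE.

\begin{theorem}\label{thm:lower}
Let $0<\gamma\le1/48$, $0<\ell\le L$, $R>0$, $\zeta\ge0$, and $0<\epsilon\le\ell R^2/2304$. There are a network and costs satisfying Assumptions~\ref{as:W} and~\ref{as:f}, with initial heterogeneity at most $\zeta$, on which every zero-respecting method needs at least a universal constant times~\eqref{eq:main} rounds to reach node-averaged error $\epsilon$.
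\end{theorem}

The first term is the convex counterpart of the lower bounds just cited. It rests on the same idea of placing large curvature on small, distant sets of nodes. We use a different network, which also yields the second term. The gradient count in Corollary~\ref{cor:NT} is optimal too, as one sees by giving all nodes Nesterov's worst-case function~\cite[Section~2.1.2]{Nes}.

\subsection{Discussion of the assumptions}

\textbf{Bounded gradients}. Reference~\cite{JXM} shows that D--NG and D--NC can be arbitrarily slow without this assumption. Reference~\cite{KAK} obtains a logarithmic dependence on heterogeneity, as a factor of the leading term. Corollary~\ref{cor:NT} and Theorem~\ref{thm:lower} identify the exact cost: an additive $\gamma^{-1/2}\log(1+\zeta/(\ell R))$ rounds.

\textbf{Convexity of each $f_i$}. We use it in Lemmas~\ref{lem:oracle} and~\ref{lem:safe}. Reference~\cite{Ye} assumes only that $f$ is strongly convex. We do not settle its conjecture for nonconvex $f_i$'s.

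\textbf{Scope}. Optimality here is in the worst case over networks with a given spectral gap. On a particular static graph with node identifiers, aggregation over a spanning tree may be faster. D--NE relies on a common clock and exact arithmetic, and its constants are large. We prove that its communication count is optimal, but we bound its gradient count only by $\Kc$.

\section{Conclusion}\label{sec:concl}

For smooth convex costs, the communication complexity of zero-respecting distributed methods is given by~\eqref{eq:main}. The smoothness of the average cost sets the rate, the local smoothness enters through a logarithm, and heterogeneity enters through an additive logarithm. D--NT attains this complexity with the centralized number of gradient evaluations. D--NE attains its leading term with no knowledge of the problem or the network. It remains open whether a method without global knowledge can be optimal in communications and gradients at once.

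\section*{Appendix: Proof of Theorem~\ref{thm:lower}}

\subsubsection*{Step 1: The network}
Let $m=\lfloor(48\gamma)^{-1/2}\rfloor$, so that $m\ge1/(14\sqrt\gamma)$. Fix an integer $r\ge2$. For $|j|\le rm$, let layer $j$ contain $n_j=2^{r-\lceil|j|/m\rceil}$ nodes. Join every node of layer $j$ to every node of layer $j+1$, with weight $1/(4\max\{n_j,n_{j+1}\})$. The off-diagonal row sums are at most $1/2$. Completing the rows to one gives a symmetric, doubly stochastic $W\succeq0$.

For $v\in\mathbb R^N$, let $\bar v_j$ and $s_j^2$ be the mean and variance of $v$ on layer $j$. For $j\ne0$, let $D_j$ be $\bar v_j$ minus the mean on the adjacent layer nearer to $0$. The edges between adjacent layers $j,j'$ contribute $\frac14\min\{n_j,n_{j'}\}[(\bar v_j-\bar v_{j'})^2+s_j^2+s_{j'}^2]$ to $v^\top(I-W)v$. Adjacent sizes differ by a factor of at most two, so
\[
v^\top(I-W)v\ge\frac14\sum_{j\ne0}n_jD_j^2+\frac18\sum_jn_js_j^2.
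\]
We now use the usual proof of a weighted Hardy inequality. With $\kappa=(1-2^{-1/2})^{-1}$, geometric summation gives, for positive indices,
\[
\sum_{i=1}^jn_i^{-1/2}\le\kappa m\,n_j^{-1/2},\qquad\sum_{j\ge i}n_j^{1/2}\le\kappa m\,n_i^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{j\ge1}n_j(\bar v_j-\bar v_0)^2\le\kappa m\sum_{j\ge1}n_j^{1/2}\sum_{i=1}^jn_i^{1/2}D_i^2\le\kappa^2m^2\sum_{i\ge1}n_iD_i^2.
\]
The same holds for negative indices, and $\kappa^2<12$. Hence
\[
v^\top(I-J)v\le\sum_jn_j\big[s_j^2+(\bar v_j-\bar v_0)^2\big]\le48m^2\,v^\top(I-W)v.
\]
Since $W\succeq0$ and $48m^2\le1/\gamma$, Assumption~\ref{as:W} holds.

Let $\mathcal S_+$ and $\mathcal S_-$ consist of the layers with $j>(r-1)m$ and $j<-(r-1)m$. Each has $m$ nodes. Since $N\le3m2^r$, each is a fraction $p\ge2^{-r}/3$ of the network. Their distance is $2(r-1)m+2\ge rm$.

\subsubsection*{Step 2: The first term}
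We split Nesterov's worst-case function between $\mathcal S_+$ and $\mathcal S_-$, following~\cite{AS,Sca17}. Take $r=2+\lfloor\log_2(L/\ell)\rfloor$, so that $1/p\le12L/\ell$ and $r\ge\log_2(2L/\ell)$. Put
\[
H=\tfrac18\sqrt{\ell R^2/\epsilon}\ge6,\qquad t=\lceil H\rceil-2,\qquad d=2t+1,\qquad c=\frac\ell{24},\qquad\beta^2=\frac{3c^2R^2}{2(t+1)}.
\]
With $x^{(0)}=x^{(d+1)}=0$, let $q_+$ and $q_-$ be the sums of $\frac c2(x^{(j)}-x^{(j+1)})^2$ over even and odd $j\in\{0,\dots,d\}$, respectively. Set $f_i=q_\pm/p-\beta x^{(1)}$ on $\mathcal S_\pm$, and $f_i=-\beta x^{(1)}$ elsewhere.

These costs are convex, their gradients are Lipschitz with constant $2c/p\le L$, and their initial heterogeneity is zero. Their average $f=q_++q_--\beta x^{(1)}$ has a gradient with Lipschitz constant $4c\le\ell$. Its minimizer has coordinates $\frac\beta c(1-\frac j{d+1})$, so $\|x^\star\|^2\le\beta^2(d+1)/(3c^2)=R^2$.

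The minimum of $f$ over vectors supported on the first $s\le d$ coordinates is $-\frac{\beta^2}{2c}(1-\frac1{s+1})$. Thus every $x$ supported on the first $t$ coordinates has
\[
f(x)-f^\star\ge\frac{\beta^2}{4c(t+1)}=\frac{\ell R^2}{64(t+1)^2}>\epsilon.
\]
For $j\ge1$, a node that knows no coordinate beyond $j$ can uncover only coordinate $j+1$ by itself. It can do so only if it lies in $\mathcal S_+$ and $j$ is even, or in $\mathcal S_-$ and $j$ is odd. So each coordinate after the second requires its predecessor to travel between the two sets. No node knows a coordinate beyond $t$ before $(t-1)rm$ rounds, and
\[
(t-1)rm\ge\frac{Hrm}2=\Omega\Big(\sqrt{\frac{\ell R^2}{\gamma\epsilon}}\,\log\frac{2L}\ell\Big).
\]

\subsubsection*{Step 3: The second term}
If $\zeta^2<12\ell^2R^2$, the second term of~\eqref{eq:main} is dominated by the first. Otherwise, let $r\ge2$ be the largest integer with $3\cdot2^r\le\zeta^2/(\ell R)^2$. Take $d=1$, let $f_i(x)=\frac\ell2x^2-\ell Rx/p$ on $\mathcal S_+$, and let $f_i(x)=\frac\ell2x^2$ elsewhere. Then $x^\star=R$, and the squared initial heterogeneity is at most $\ell^2R^2/p\le\zeta^2$.

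The nodes in layers $j\le0$ form more than half of the network, and their distance from $\mathcal S_+$ exceeds $(r-1)m$. For that many rounds they can output only $0$, so the node-averaged error is at least $\ell R^2/4>\epsilon$. Here $(r-1)m=\Omega(\gamma^{-1/2}\log(1+\zeta/(\ell R)))$. Choosing the instance with the larger of the two bounds proves the theorem.\hfill$\blacksquare$

\end{document}
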